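\documentclass[a4paper,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\acr}[1]{{\normalfont\textsc{#1}}}
\newcommand{\kz}{\acr{kz}}
\newcommand{\lofs}{\acr{lofs}}
\newcommand{\lari}{\acr{lari}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Alg}{\text{-}\mathrm{Alg}}
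\newcommand{\Coalg}{\text{-}\mathrm{Coalg}}
\newcommand{\Emb}{\text{-}\mathrm{Emb}}

\begin{document}
\title[Reflective lax orthogonal factorisations]{Reflective lax orthogonal factorisations without simplicity or rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18A32, 18N15. Secondary 18C15, 18D20.}
\keywords{lax orthogonal factorisation system, reflective factorisation system, lax idempotent monad, order-enriched category, Kan injectivity.}

\begin{abstract}
We extend Clementino and L\'opez Franco's characterisation of \kz-reflective lax orthogonal factorisation systems from finitely complete order-enriched categories to all 2-categories with a terminal object. When coinverters exist, its hypotheses on squares turn out to be redundant. We then show that every monad on a complete and well-powered order-enriched category generates a \kz-reflective system, with no assumption of simplicity or accessibility. On such a category, lax idempotent monads correspond exactly to the systems whose left class contains the left adjoint right inverses and is left cancellable, and every monad has a lax idempotent core.
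\end{abstract}
\maketitle

\section{Introduction}

An orthogonal factorisation system $(\mathcal E,\mathcal M)$ on a category with a terminal object determines a reflection, obtained by factorising the morphisms $X\to 1$. Cassidy, H\'ebert and Kelly~\cite{CHK} proved two basic theorems about this construction. The first is a characterisation: $\mathcal E$ is the class of morphisms inverted by the reflection if and only if $g\in\mathcal E$ and $g\cdot f\in\mathcal E$ imply $f\in\mathcal E$. The second is an existence theorem: if the category has finite limits and all intersections of strong subobjects, the morphisms inverted by any reflection are the left class of a factorisation system. Together they identify reflections with the factorisation systems that have the cancellation property.

Lax orthogonal factorisation systems (\lofs s) were introduced by Clementino and L\'opez Franco~\cite{CL16}. They are defined on 2-categories, and their diagonal fillers are universal instead of unique. When the hom-categories are posets, the chosen filler of a square is its least filler. In this theory reflections give way to lax idempotent monads $\sT$, and isomorphisms to left adjoint right inverses (\lari s). The morphisms inverted by a reflection become the \emph{$\sT$-embeddings}, which are the morphisms sent to \lari s by the free algebra functor.

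The analogue of the first theorem was found in~\cite[\S 9]{CL} for finitely complete order-enriched categories. It says that a \lofs\ is \emph{\kz-reflective}, meaning that its left part is the category of embeddings of a lax idempotent monad, precisely when it is sub-\lari\ and cancellative. Each of these two hypotheses has a clause about morphisms and a clause about squares, and it is observed there that cancellativity would have to be modified for 2-categories.

Only special cases of the second theorem seem to be known. A lax idempotent monad generates a \lofs\ if it is \emph{simple}~\cite{CL16,CL17,CL}, or if it is accessible and the order-enriched category is locally presentable~\cite[Appendix~A]{CL}. Cofibrant generation does not cover the remaining cases, since already the system generated by the filter monad on $T_0$ spaces is not cofibrantly generated~\cite{LF}. For this reason the correspondence between monads and \lofs s in~\cite{CL} is confined to the \emph{fibrantly \kz-generating} monads, for which existence is in effect assumed.

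This paper strengthens the first theorem and proves the second. In \S\ref{sec:refl} we characterise \kz-reflective \lofs s on any 2-category with a terminal object, using no other limits. If the 2-category has coinverters, both clauses about squares can be removed: a \lofs\ with left class $\mathcal L$ is \kz-reflective if and only if
\begin{equation}\label{eq:intro}
 \mathcal L\text{ contains the \lari s,}\qquad\text{and}\qquad
 g,\ g\cdot f\in\mathcal L\ \Longrightarrow\ f\in\mathcal L .
\end{equation}
This is Theorem~\ref{thm:char}. The removal is new in the order-enriched case too.

In \S\ref{sec:gen} we show that \emph{every} order-enriched monad, lax idempotent or not, generates a \lofs, provided that the category has finite limits and enough intersections (Theorem~\ref{thm:exist}). This covers posets, $T_0$ spaces, locales, generalised metric spaces and all locally presentable order-enriched categories. On such categories lax idempotent monads are equivalent to the \lofs s that satisfy~\eqref{eq:intro}, and these are reflective among all \lofs s (Theorem~\ref{thm:class}). Two consequences, in \S\ref{sec:core}, are a lax version of Fakir's theorem~\cite{Fakir} and the \kz-monadicity of the Kan injective hull of a small subcategory.

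The examples of \S\ref{sec:ex} delimit the existence theorem. The free commutative quantale monad on ordered monoids is lax idempotent but neither simple nor accessible. On the other hand, the theorem fails on a certain complete and cocomplete category, so the hypothesis on intersections cannot be omitted. We prove existence only in the order-enriched setting. We also leave open whether finite limits alone make~\eqref{eq:intro} sufficient.

Several ideas are borrowed. The idea of building a factorisation from an intersection of subobjects comes from~\cite[Thm.~3.3]{CHK}. Embeddings with respect to a monad go back to Escard\'o~\cite{Esc}, and the roles of inserters and of squares in Kan injectivity appear in~\cite{ASV,AS}. Lemma~\ref{l:cancel} and the part of Theorem~\ref{thm:char} that does not involve coinverters adapt the arguments of~\cite[\S 9]{CL}. We claim no priority for the preliminaries of \S\ref{sec:lofs}. They are close to the study of lax orthogonality in~\cite{CL16} and, to our recollection, to a description of \lofs s by classes of morphisms announced by Walker in joint work with Bourke.

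\section{Monads and embeddings}\label{sec:emb}

All 2-categorical notions are strict, including algebras, their morphisms, limits and colimits. An \emph{$\Ord$-category} is a 2-category whose hom-categories are posets, and an \emph{$\Ord$-monad} is a 2-monad on one. A dot denotes composition of morphisms and whiskering. A \emph{square} $(u,v)\colon f\to f'$ is a morphism of the arrow 2-category $\K^\two$, so that $f'\cdot u=v\cdot f$.

\subsection{Embeddings with respect to a 2-functor}

A morphism $f$ is a \lari\ if there are $r$ and $\varepsilon\colon f\cdot r\Rightarrow1$ with $r\cdot f=1$, $\varepsilon\cdot f=1$ and $r\cdot\varepsilon=1$. A square $(u,v)\colon f\to f'$ between \lari s is \emph{Beck--Chevalley} if its mate $r'\cdot v\cdot\varepsilon\colon u\cdot r\Rightarrow r'\cdot v$ is invertible. This does not depend on the chosen adjunctions.

\begin{df}
Let $S\colon\K\to\mathcal B$ be a 2-functor. A morphism $f$ is an \emph{$S$-embedding} if $Sf$ is a \lari. A square between $S$-embeddings is \emph{$S$-exact} if its image under $S$ is Beck--Chevalley.
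\end{df}

Given a class $\mathcal L$ of morphisms and a class $\mathcal E$ of squares between them, we consider two conditions.
\begin{enumerate}
\item[(C1)] Every \lari\ is in $\mathcal L$. If $g$ and $g\cdot f$ are in $\mathcal L$, so is $f$.
\item[(C2)] Every Beck--Chevalley square between \lari s is in $\mathcal E$. If $(u,v)\colon f\to f'$ and $(v,w)\colon g\to g'$ are squares between members of $\mathcal L$, and both $(v,w)$ and the composite $(u,w)\colon g\cdot f\to g'\cdot f'$ are in $\mathcal E$, then so is $(u,v)$.
\end{enumerate}

\begin{lemma}\label{l:cancel}
For any 2-functor $S$, the $S$-embeddings and the $S$-exact squares satisfy {\normalfont(C1)} and {\normalfont(C2)}.
\end{lemma}
\begin{proof}
2-functors preserve \lari s and Beck--Chevalley squares, so it suffices to prove the two cancellation properties when $S$ is an identity. Let $g$ and $g\cdot f$ be \lari s, the latter with right adjoint $t$ and counit $\varepsilon$. As $g$ is representably fully faithful, $\varepsilon\cdot g=g\cdot\zeta$ for a unique $\zeta\colon f\cdot t\cdot g\Rightarrow1$. From $g\cdot\zeta\cdot f=1$ we get $\zeta\cdot f=1$. Also $t\cdot g\cdot\zeta=t\cdot\varepsilon\cdot g=1$. So $f$ is a \lari\ with right adjoint $t\cdot g$. In the situation of (C2), the mate of $(u,v)$ is then
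\[
 t'\cdot g'\cdot v\cdot\zeta=t'\cdot w\cdot g\cdot\zeta=(t'\cdot w\cdot\varepsilon)\cdot g,
\]
a whiskering of the invertible mate of $(u,w)$.
\end{proof}

\subsection{Embeddings with respect to a 2-monad}

Let $\sT=(T,\eta,\mu)$ be a 2-monad, with free algebra 2-functor $F$. We say \emph{$\sT$-embedding} and \emph{$\sT$-exact} for $F$-embedding and $F$-exact. For $a\colon Y\to TX$ put $a^\sharp=\mu_X\cdot Ta$. We use without comment the identities
\begin{gather*}
 a^\sharp\cdot\eta=a,\qquad \eta^\sharp=1,\qquad (a^\sharp\cdot b)^\sharp=a^\sharp\cdot b^\sharp,\\
 a^\sharp\cdot Th=(a\cdot h)^\sharp,\qquad Th\cdot a^\sharp=(Th\cdot a)^\sharp .
\end{gather*}

Transposing a \lari\ structure on $Ff$ across the free algebra adjunction, we see that $f\colon X\to Y$ is a $\sT$-embedding if and only if there are $f^*\colon Y\to TX$ and $e\colon Tf\cdot f^*\Rightarrow\eta_Y$ with
\begin{equation}\label{eq:emb}
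 f^*\cdot f=\eta_X,\qquad e\cdot f=1,\qquad (f^*)^\sharp\cdot e=1 .
\end{equation}
A square $(u,v)\colon f\to f'$ between $\sT$-embeddings is $\sT$-exact if and only if the transposed mate
\begin{equation}\label{eq:mate}
 (f'^*)^\sharp\cdot Tv\cdot e\colon\ Tu\cdot f^*\Longrightarrow f'^*\cdot v
\end{equation}
is invertible. Note that whiskering~\eqref{eq:mate} with $f$ gives an identity.

In an $\Ord$-category, $f^*$ is unique and~\eqref{eq:emb} reduces to
\begin{equation}\label{eq:ordemb}
 f^*\cdot f=\eta_X,\qquad Tf\cdot f^*\leq\eta_Y .
\end{equation}
Since \lari s compose, so do $\sT$-embeddings, with $(g\cdot f)^*=(f^*)^\sharp\cdot g^*$ and $1^*=\eta$. The $\sT$-embeddings and $\sT$-exact squares form the $\Ord$-category $\sT\Emb$ of~\cite[\S 8]{CL}.

A 2-monad is \emph{lax idempotent} if each algebra structure $a\colon TA\to A$ is left adjoint to $\eta_A$ with identity counit. In that case every algebra morphism $d\colon TX\to A$ is exhibited by the identity 2-cell as a left extension of $d\cdot\eta_X$ along $\eta_X$~\cite{KL}. For $\Ord$-monads, lax idempotency is equivalent to $T\eta\leq\eta T$ and also to $1\leq\eta T\cdot\mu$. It implies that every left adjoint retraction of $\eta_A$ is an algebra structure, and that there is at most one monad morphism from $\sT$ to any given $\Ord$-monad~\cite[\S 2.4]{CL}. Lax idempotent 2-comonads are defined by reversing the morphisms but not the 2-cells.

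\section{Lax orthogonal factorisations and their left classes}\label{sec:lofs}

On a 2-category the left part of a \lofs\ consists of morphisms with structure. In this section we replace this structure by a property, so that (C1) and (C2) make sense.

\subsection{Universal fillers}

Given $f\colon A\to B$ and $g\colon C\to D$, consider the functor
\[
 \partial\colon\K(B,C)\longrightarrow\K^\two(f,g),\qquad \partial d=(d\cdot f,\,g\cdot d).
\]
A \emph{filler} of a square $(h,k)\colon f\to g$ is a morphism $d$ with $\partial d=(h,k)$.
\[
 \xymatrix{A\ar[r]^h\ar[d]_f&C\ar[d]^g\\ B\ar[r]_k\ar@{.>}[ur]^d&D}
\]

\begin{df}
A morphism $d\colon B\to C$ is \emph{$(f,g)$-universal} if, for each $d'$, the functor $\partial$ maps the 2-cells $d\Rightarrow d'$ bijectively onto the 2-cells $\partial d\Rightarrow\partial d'$. We say that $f$ is \emph{lax orthogonal} to $g$ if every square $f\to g$ has a universal filler.
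\end{df}

Universality is invariant under isomorphism. If $d$ is a universal filler and $d'$ is another filler of the same square, there is a unique 2-cell $d\Rightarrow d'$ that $\partial$ sends to an identity. We call it the \emph{comparison}. It is invertible if and only if $d'$ is universal.

\begin{lemma}\label{l:univ}
\leavevmode
\begin{enumerate}
\item If $d$ is $(f,g)$-universal and $(u,v)\colon g\to g'$ is a left adjoint in $\K^\two$, then $u\cdot d$ is $(f,g')$-universal.
\item If $d$ is $(f,g)$-universal and $(u,v)\colon f'\to f$ is a right adjoint in $\K^\two$, then $d\cdot v$ is $(f',g)$-universal.
\item Let $f_1,f_2$ be composable and lax orthogonal to $g$. Then $f_2\cdot f_1$ is lax orthogonal to $g$. Moreover, $d$ is $(f_2\cdot f_1,g)$-universal if and only if $d$ is $(f_2,g)$-universal and $d\cdot f_2$ is $(f_1,g)$-universal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $(u,v)\dashv(u',v')$. The 2-cells $u\cdot d\Rightarrow d'$ correspond in turn to 2-cells $d\Rightarrow u'\cdot d'$, to 2-cells $\partial d\Rightarrow(u',v')\cdot\partial d'$, and to 2-cells $(u,v)\cdot\partial d\Rightarrow\partial d'$. The composite bijection is $\partial$, because $\partial$ is 2-natural in $g$. Part (2) is dual.

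For (3), suppose that $d\cdot f_2$ is $(f_1,g)$-universal. Then $(\alpha,\beta)\mapsto(\alpha\cdot f_1,\beta)$ is a bijection from the 2-cells $\partial d\Rightarrow\partial d'$ in $\K^\two(f_2,g)$ to those in $\K^\two(f_2\cdot f_1,g)$. This proves the ``if'' part. Given $(h,k)\colon f_2\cdot f_1\to g$, take a universal filler $d_1$ of $(h,k\cdot f_2)\colon f_1\to g$, and then a universal filler $d$ of $(d_1,k)\colon f_2\to g$. By the ``if'' part, $d$ is a universal filler of $(h,k)$. Any other is isomorphic to $d$, which proves the ``only if'' part.
\end{proof}

\subsection{Left morphisms and exact squares}

An \emph{algebraic weak factorisation system}~\cite{GT,BG} on $\K$ consists of a 2-functorial factorisation
\[
 f=\bigl(X\xrightarrow{Lf}Kf\xrightarrow{Rf}Y\bigr),
\]
a 2-comonad $\sL=(L,\Phi,\Sigma)$ and a 2-monad $\sR=(R,\Lambda,\Pi)$ on $\K^\two$, where
\[
 \Phi_f=(1,Rf),\qquad\Sigma_f=(1,\sigma_f),\qquad\Lambda_f=(Lf,1),\qquad\Pi_f=(\pi_f,1).
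\]
These are subject to the distributivity axiom $\sigma_f\cdot\pi_f=\pi_{Lf}\cdot K(\sigma_f,\pi_f)\cdot\sigma_{Rf}$. The system is a \lofs\ if $\sL$ and $\sR$ are lax idempotent. Fix a \lofs\ $(\sL,\sR)$.

\begin{lemma}[\cite{CL16}]\label{l:canon}
If $(1,s)\colon f\to Lf$ is a coalgebra and $(p,1)\colon Rg\to g$ is an algebra, then $p\cdot K(h,k)\cdot s$ is a universal filler of $(h,k)\colon f\to g$.
\end{lemma}
\begin{proof}
Since $Rf\dashv s$, the 2-cells $p\cdot K(h,k)\cdot s\Rightarrow d$ correspond to 2-cells $p\cdot K(h,k)\Rightarrow d\cdot Rf$. The counit is an identity, so precomposition with $Rf$ is fully faithful. Hence these correspond to 2-cells $(p\cdot K(h,k),k)\Rightarrow(d\cdot Rf,g\cdot d)$ in $\K^\two(Rf,g)$. Their domain is an algebra morphism, and thus a left extension along $\Lambda_f$. So they correspond to 2-cells $(h,k)\Rightarrow\partial d$. The composite bijection is $\partial$.
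\end{proof}

Applying the lemma to $(Lg\cdot h,k\cdot Rf)\colon Lf\to Rg$ shows that $K(h,k)$ is $(Lf,Rg)$-universal for every square $(h,k)\colon f\to g$. In particular, $1_{Kf}$ is $(Lf,Rf)$-universal.

\begin{df}
A \emph{left morphism} is one that is lax orthogonal to every $Rg$. A \emph{right morphism} is one to which every $Lf$ is lax orthogonal. A square $(u,v)\colon f\to f'$ between left morphisms is \emph{exact} if $d\cdot v$ is $(f,g)$-universal whenever $g$ is a right morphism and $d$ is $(f',g)$-universal.
\end{df}

For a left morphism $f$, let $s_f$ be any universal filler of $(Lf,1)\colon f\to Rf$. For a right morphism $g$, let $p_g$ be any universal filler of $(1,Rg)\colon Lg\to g$. By Lemma~\ref{l:canon}, coalgebras are left morphisms, algebras are right morphisms, and their structures can serve as $s_f$ and $p_g$.

\begin{prop}\label{p:left}
Let $f,f'$ be left morphisms and $g$ a right morphism.
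\begin{enumerate}
\item There are adjunctions $\Phi_f\dashv(1,s_f)$ and $(p_g,1)\dashv\Lambda_g$ with identity counits. Each square $(h,k)\colon f\to g$ has the universal filler $p_g\cdot K(h,k)\cdot s_f$.
\item If $(u,v)\colon g\to g'$ is a morphism of $\sR$-algebras and $d$ is $(f,g)$-universal, then $u\cdot d$ is $(f,g')$-universal.
\item For a square $(u,v)\colon f\to f'$, the morphism $K(u,v)\cdot s_f$ is $(f,Rf')$-universal. The square is exact if and only if the comparison
\begin{equation}\label{eq:theta}
 \theta_{u,v}\colon K(u,v)\cdot s_f\Longrightarrow s_{f'}\cdot v
\end{equation}
is invertible. In particular, morphisms of $\sL$-coalgebras are exact.
\item Left morphisms are closed under composition. If $(u,v)\colon f_1\to f_1'$ and $(v,w)\colon f_2\to f_2'$ are exact, so is $(u,w)\colon f_2\cdot f_1\to f_2'\cdot f_1'$.
\item In an $\Ord$-category, the left morphisms are the $\sL$-coalgebras and the exact squares are the coalgebra morphisms.
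\end{enumerate}
\end{prop}
\begin{proof}
(1) Both $1_{Kf}$ and $s_f\cdot Rf$ fill $(Lf,Rf)\colon Lf\to Rf$. The comparison $\upsilon\colon1\Rightarrow s_f\cdot Rf$ satisfies $\upsilon\cdot Lf=1$ and $Rf\cdot\upsilon=1$. Hence $\partial$ sends $\upsilon\cdot s_f\colon s_f\Rightarrow s_f$ to an identity, and so $\upsilon\cdot s_f=1$. Thus $(1,\upsilon)$ is the unit of the first adjunction. The second is dual. The last claim follows by applying Lemma~\ref{l:univ}(2) and then Lemma~\ref{l:univ}(1) to $K(h,k)$.

(2) Up to isomorphism $d=p_g\cdot K(h,k)\cdot s_f$, with $p_g$ the algebra structure. Then $u\cdot d=p_{g'}\cdot K(u\cdot h,v\cdot k)\cdot s_f$, which is universal by (1).

(3) Both morphisms in~\eqref{eq:theta} fill $(Lf'\cdot u,v)\colon f\to Rf'$, and the first is universal by Lemma~\ref{l:univ}(2). If $(u,v)$ is exact, the second is universal too, so $\theta_{u,v}$ is invertible. Conversely, if $\theta_{u,v}$ is invertible, then for each $(h,k)\colon f'\to g$ we have
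\[
 p_g\cdot K(h,k)\cdot s_{f'}\cdot v\cong p_g\cdot K(h\cdot u,k\cdot v)\cdot s_f ,
\]
and exactness follows from (1).

(4) This follows from (1) and Lemma~\ref{l:univ}(3), using $d\cdot w\cdot f_2=d\cdot f_2'\cdot v$.

(5) The adjunction in (1) makes $(1,s_f)$ a coalgebra structure, as $\sL$ is lax idempotent. Now use (3).
\end{proof}

\subsection{Comparing two systems}

A morphism $(\sL,\sR)\to(\sL',\sR')$ of \lofs s is a family $\varphi_f\colon Kf\to K'f$ such that $(1,\varphi)$ is a comonad morphism and $(\varphi,1)$ is a monad morphism. On an $\Ord$-category there is at most one, since $\sR$ is lax idempotent.

\begin{prop}\label{p:compare}
Let $(\sL,\sR)$ and $(\sL',\sR')$ be \lofs s on $\K$, with classes of left morphisms $\mathcal L$ and $\mathcal L'$.
\begin{enumerate}
\item If $\mathcal L=\mathcal L'$, then for each $f\colon X\to Y$ there is an equivalence $Kf\simeq K'f$ under $X$ and over $Y$.
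\item If $\K$ is an $\Ord$-category, there is a morphism $(\sL,\sR)\to(\sL',\sR')$ if and only if $\mathcal L\subseteq\mathcal L'$. It is invertible if $\mathcal L=\mathcal L'$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{p:left}(1), an inclusion $\mathcal L\subseteq\mathcal L'$ implies the opposite inclusion between the classes of right morphisms.

(1) Take universal fillers $a$ of $(L'f,Rf)\colon Lf\to R'f$ and $b$ of $(Lf,R'f)\colon L'f\to Rf$. Put $b_0=p'_{Rf}\cdot K'(Lf,1)$. The square $(b_0,1)\colon R'f\to Rf$ is an $\sR'$-algebra morphism followed by a left adjoint. So it preserves universal fillers out of left morphisms. Applying this to $1_{K'f}$ gives $b_0\cong b$, and applying it to $a$ gives $b_0\cdot a\cong1$. Both isomorphisms are comparisons, so $b\cdot a\cong1$ under $X$ and over $Y$. By symmetry, $a\cdot b\cong1$.

(2) A comonad morphism takes coalgebras to coalgebras, which proves necessity. If $\mathcal L\subseteq\mathcal L'$, each exact square for the first system is exact for the second, since the second has fewer right morphisms. So $\sL\Coalg\subseteq\sL'\Coalg$ as subcategories of $\K^\two$, and dually $\sR'\Alg\subseteq\sR\Alg$. These inclusions induce a comonad morphism $(1,\varphi)$ and a monad morphism $(\psi,1)$.

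The square $(1,\varphi_f)\colon Lf\to L'f$ is an $\sL'$-coalgebra morphism, and $(\psi_f,1)\colon Rf\to R'f$ is an $\sR$-algebra morphism. By Proposition~\ref{p:left}, both $\varphi_f=1_{K'f}\cdot\varphi_f$ and $\psi_f=\psi_f\cdot1_{Kf}$ are therefore universal fillers of $(L'f,Rf)\colon Lf\to R'f$. Hence $\varphi=\psi$. The last claim follows from the uniqueness of morphisms.
\end{proof}

\section{KZ-reflective LOFSs on 2-categories}\label{sec:refl}

In this section $(\sL,\sR)$ is a \lofs\ on a 2-category $\K$ with a terminal object. Restricting $\sR$ to the morphisms $!_X\colon X\to1$ gives a lax idempotent 2-monad $\sR_1=(T,\eta,\mu)$ on $\K$, with $TX=K(!_X)$ and $\eta_X=L(!_X)$.

\begin{df}\label{d:refl}
The \lofs\ is \emph{\kz-reflective} if there is a lax idempotent 2-monad $\sS$ on $\K$ such that the left morphisms are the $\sS$-embeddings and the exact squares are the $\sS$-exact ones.
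\end{df}

On an $\Ord$-category this says $\sL\Coalg\cong\sS\Emb$ over $\K^\two$, by Proposition~\ref{p:left}(5), and so it is the notion of~\cite[\S 9]{CL}. In general, $\sS$ determines the factorisations up to equivalence, by Proposition~\ref{p:compare}.

For $f\colon X\to Y$, the square $(1,!_Y)\colon f\to{!_X}$ gives a morphism $t_f=K(1,!_Y)\colon Kf\to TX$. By functoriality,
\begin{equation}\label{eq:t}
 t_f\cdot Lf=\eta_X,\qquad t_g\cdot K(h,k)=Th\cdot t_f\quad\text{for }(h,k)\colon f\to g .
\end{equation}

\begin{lemma}\label{l:leftemb}
Each left morphism $f$ is an $\sR_1$-embedding, with $f^*=t_f\cdot s_f$. A square $(u,v)\colon f\to f'$ between left morphisms is $\sR_1$-exact if and only if $t_{f'}\cdot\theta_{u,v}$ is invertible. In particular, exact squares are $\sR_1$-exact.
\end{lemma}
\begin{proof}
We have $f^*\cdot f=\eta_X$, and $f^*$ is $(f,!_{TX})$-universal by Lemma~\ref{l:univ}(2). By Proposition~\ref{p:left}(2), $Tf\cdot f^*$ is $(f,!_{TY})$-universal. Since $Tf\cdot f^*\cdot f=\eta_Y\cdot f$, there is a comparison $e\colon Tf\cdot f^*\Rightarrow\eta_Y$, with $e\cdot f=1$. The 2-cell $(f^*)^\sharp\cdot e\colon f^*\Rightarrow f^*$ becomes an identity when whiskered with $f$, so it is an identity. This proves~\eqref{eq:emb}.

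By~\eqref{eq:t}, the 2-cell $t_{f'}\cdot\theta_{u,v}$ is parallel to~\eqref{eq:mate}. Both become identities when whiskered with $f$, and their domain $Tu\cdot f^*$ is universal. So they are equal.
\end{proof}

For a morphism $Lg$, with $s_{Lg}=\sigma_g$, the lemma gives $(Lg)^*=t_g\cdot K(1,Rg)\cdot\sigma_g=t_g$.

The next lemma is what allows us to dispense with (C2). A \emph{coinverter} of a 2-cell $\theta$ between morphisms $Z\to B$ is a morphism $c\colon B\to N$ such that each $\K(c,W)$ is an isomorphism onto the full subcategory of $\K(B,W)$ formed by the morphisms that invert $\theta$. In an $\Ord$-category it is just a coequaliser of a pair $a\leq b$.

\begin{lemma}\label{l:key}
Suppose that $\K$ has coinverters and that every $\sR_1$-embedding is a left morphism. Let $f$ be any morphism and $\theta$ a 2-cell between morphisms $Z\to Kf$. If $t_f\cdot\theta$ and $Rf\cdot\theta$ are invertible, so is $\theta$.
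\end{lemma}
\begin{proof}
Put $g=Rf$ and $j=K(Lf,1)\colon Kf\to Kg$. Let $c\colon Kg\to N$ be a coinverter of $j\cdot\theta$. Since $t_g\cdot j=TLf\cdot t_f$ and $Rg\cdot j=Rf$, both $t_g$ and $Rg$ invert $j\cdot\theta$. So $t_g=q\cdot c$ and $Rg=r\cdot c$ for some $q$ and $r$.

We claim that $\ell=c\cdot Lg$ is an $\sR_1$-embedding. Let $(t_g,e)$ be the structure~\eqref{eq:emb} on $Lg$. The 2-cell $Tc\cdot e\colon T\ell\cdot q\cdot c\Rightarrow\eta_N\cdot c$ equals $e'\cdot c$ for a unique $e'\colon T\ell\cdot q\Rightarrow\eta_N$. We have
\[
 q\cdot\ell=\eta_{Kf},\qquad e'\cdot\ell=Tc\cdot e\cdot Lg=1,\qquad
 q^\sharp\cdot e'\cdot c=t_g^\sharp\cdot e=1 .
\]
The last equality implies $q^\sharp\cdot e'=1$, and the claim follows.

Thus $\ell$ is a left morphism, and the square $(1,r)\colon\ell\to Rf$ has a filler $p$.
\[
 \xymatrix{Kf\ar@{=}[r]\ar[d]_{\ell}&Kf\ar[d]^{Rf}\\ N\ar[r]_r\ar@{.>}[ur]^p&Y}
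\]
Put $w=p\cdot c\cdot j$, and note that $w\cdot\theta$ is invertible. Both $j$ and $Lg$ fill the square $(Lg\cdot Lf,Rf)\colon Lf\to Rg$, and $j$ is universal. Let $\kappa\colon j\Rightarrow Lg$ be the comparison, and put $\beta=p\cdot c\cdot\kappa\colon w\Rightarrow1_{Kf}$. Then $\beta\cdot Lf$ and $Rf\cdot\beta=Rg\cdot\kappa$ are identities.

In particular $w$ fills $(Lf,Rf)\colon Lf\to Rf$, so there is a comparison $\alpha\colon1_{Kf}\Rightarrow w$. The vertical composite $\beta\circ\alpha$ is sent to an identity by $\partial$, and is therefore the identity of $1_{Kf}$. By the interchange law, $\alpha$ and $\beta$ exhibit $\theta$ as a retract of $w\cdot\theta$ in the arrow category of $\K(Z,Kf)$. A retract of an isomorphism is an isomorphism.
\end{proof}

\begin{thm}\label{thm:char}
For a \lofs\ $(\sL,\sR)$ on a 2-category $\K$ with a terminal object, the following are equivalent.
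\begin{enumerate}
\item It is \kz-reflective.
\item For some 2-functor $S$, the left morphisms are the $S$-embeddings and the exact squares are the $S$-exact ones.
\item The left morphisms and exact squares satisfy {\normalfont(C1)} and {\normalfont(C2)}.
\item The left morphisms are the $\sR_1$-embeddings and the exact squares are the $\sR_1$-exact ones.
\end{enumerate}
Condition {\normalfont(C1)} alone holds if and only if the left morphisms are the $\sR_1$-embeddings. If $\K$ has coinverters, then {\normalfont(C1)} alone is equivalent to {\normalfont(1)--(4)}.
\end{thm}
\begin{proof}
Clearly (4) implies (1), and (1) implies (2). By Lemma~\ref{l:cancel}, (2) implies (3), and (C1) holds whenever the left morphisms are the $\sR_1$-embeddings.

Assume (C1), and let $f\colon X\to Y$ be an $\sR_1$-embedding. Then $Tf$ is a \lari, hence a left morphism. So are $\eta_X$ and $\eta_Y$, and therefore so is $\eta_Y\cdot f=Tf\cdot\eta_X$. By cancellation, $f$ is a left morphism. Together with Lemma~\ref{l:leftemb}, this shows that the left morphisms are the $\sR_1$-embeddings.

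To obtain (4) it remains to show that an $\sR_1$-exact square $(u,v)\colon f\to f'$ is exact, where $f'\colon X'\to Y'$. Suppose first that (C2) holds. The square $(Tu,Tv)\colon Tf\to Tf'$ is Beck--Chevalley, hence exact. The squares $(u,Tu)\colon\eta_X\to\eta_{X'}$ and $(v,Tv)\colon\eta_Y\to\eta_{Y'}$ are coalgebra morphisms, hence exact. By Proposition~\ref{p:left}(4), the square
\[
 (u,Tv)\colon\ \eta_Y\cdot f=Tf\cdot\eta_X\longrightarrow Tf'\cdot\eta_{X'}=\eta_{Y'}\cdot f'
\]
is exact. Cancelling $(v,Tv)$ shows that $(u,v)$ is exact.

Suppose instead that $\K$ has coinverters. The 2-cell $t_{f'}\cdot\theta_{u,v}$ is invertible by Lemma~\ref{l:leftemb}, and $Rf'\cdot\theta_{u,v}$ is an identity. By Lemma~\ref{l:key}, $\theta_{u,v}$ is invertible, so $(u,v)$ is exact.
\end{proof}

\begin{rmk}
On a finitely complete $\Ord$-category, condition (3) says that the \lofs\ is sub-\lari\ and cancellative. In that case the equivalence of (1) and (3) is the characterisation of~\cite[\S 9]{CL}. Neither half of (C1) can be dropped, as the systems (isomorphisms, all morphisms) on posets and (surjections, injections) on sets show.
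\end{rmk}

\begin{ex}
Suppose that the morphisms admitting an $\sL$-coalgebra structure are the $S$-embeddings, as happens for the \lofs s obtained from simple 2-adjunctions in~\cite{CL16}. Let $f$ be a left morphism and $SLf\dashv r$ a \lari\ structure. Composing adjunctions gives $Sf\dashv r\cdot Ss_f$ with unit $r\cdot S(\upsilon\cdot Lf)=1$, where $\upsilon$ is as in the proof of Proposition~\ref{p:left}. So the left morphisms are the $S$-embeddings, and (C1) holds. If $\K$ has coinverters, as $\mathbf{Cat}$ does, the \lofs\ is \kz-reflective.
\end{ex}

\section{Fibrant generation on order-enriched categories}\label{sec:gen}

We turn to the construction of a \lofs\ from a monad. Throughout this section $\C$ is an $\Ord$-category with finite weighted limits, and $\sT=(T,\eta,\mu)$ is an arbitrary $\Ord$-monad on $\C$.

A morphism $m$ is \emph{full} if $m\cdot a\leq m\cdot b$ implies $a\leq b$. Full morphisms are monic. The \emph{inserter} of a parallel pair $(a,b)$ is the universal morphism $i$ with $a\cdot i\leq b\cdot i$. It is always full.

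\subsection{Admissible subobjects}

\begin{df}
Fix $f\colon X\to Y$. Each square $(h,k)\colon g\to f$, where $g\colon A\to B$ is a $\sT$-embedding, has a \emph{test morphism}
\[
 \langle Th\cdot g^*,\,k\rangle\colon B\longrightarrow TX\times Y .
\]
A full morphism $m=\langle q,r\rangle\colon N\to TX\times Y$ is \emph{admissible} for $f$ if all test morphisms factor through it. In that case the test morphism $\langle\eta_X,f\rangle$ of $(1,f)\colon1_X\to f$ equals $m\cdot\ell$ for a unique $\ell\colon X\to N$. We call $m$ \emph{tight} if it is admissible and
\begin{equation}\label{eq:tight}
 T\ell\cdot q\leq\eta_N .
\end{equation}
\end{df}

By~\eqref{eq:ordemb}, the inequality~\eqref{eq:tight} says that $\ell$ is a $\sT$-embedding with $\ell^*=q$. A tight $m$ is therefore itself the test morphism of $(1,r)\colon\ell\to f$. So it is the least admissible subobject, and it is unique up to isomorphism.

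\begin{lemma}\label{l:ins}
Let $m=\langle q,r\rangle$ be admissible for $f$.
\begin{enumerate}
\item If $m\cdot d$ is the test morphism of $(h,k)\colon g\to f$, then $d\cdot g=\ell\cdot h$.
\item If $i$ is the inserter of $(T\ell\cdot q,\eta_N)$, then $m\cdot i$ is admissible for $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we have $m\cdot d\cdot g=\langle Th\cdot\eta_A,k\cdot g\rangle=\langle\eta_X,f\rangle\cdot h=m\cdot\ell\cdot h$, and $m$ is monic. For (2), the morphism $m\cdot i$ is full, and each $d$ as in (1) factors through $i$ because
\[
 T\ell\cdot q\cdot d=T\ell\cdot Th\cdot g^*=Td\cdot Tg\cdot g^*\leq Td\cdot\eta_B=\eta_N\cdot d .\qedhere
\]
\end{proof}

We verify the axioms of a \lofs\ directly, since the corresponding step in~\cite[\S 9]{CL} assumes cocompleteness.

\begin{prop}\label{p:tight}
If each morphism of $\C$ has a tight subobject, there is a \lofs\ $(\sL,\sR)$ on $\C$ with $\sL\Coalg\cong\sT\Emb$ over $\C^\two$.
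\end{prop}
\begin{proof}
For each $f\colon X\to Y$ choose a tight $\langle q_f,Rf\rangle\colon Kf\to TX\times Y$, and write $Lf$ for the associated morphism $\ell$. Then $Rf\cdot Lf=f$, and $Lf$ is a $\sT$-embedding with $(Lf)^*=q_f$. Composing~\eqref{eq:tight} with $TRf$ gives
\begin{equation}\label{eq:comma}
 Tf\cdot q_f\leq\eta_Y\cdot Rf .
\end{equation}

\emph{The structure.} Given $(h,k)\colon f\to g$, consider the squares
\[
 (h,k\cdot Rf)\colon Lf\to g,\qquad(1,1)\colon Lf\to Lf,\qquad(1,R^2f)\colon LRf\cdot Lf\to f .
\]
Their domains are $\sT$-embeddings. Factoring their test morphisms through the tight subobjects, we obtain $K(h,k)\colon Kf\to Kg$, $\sigma_f\colon Kf\to KLf$ and $\pi_f\colon KRf\to Kf$, determined by
\begin{equation}\label{eq:struct}
\begin{aligned}
 q_g\cdot K(h,k)&=Th\cdot q_f,&\qquad Rg\cdot K(h,k)&=k\cdot Rf,\\
 q_{Lf}\cdot\sigma_f&=q_f,& RLf\cdot\sigma_f&=1,\\
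 q_f\cdot\pi_f&=q_f^\sharp\cdot q_{Rf},& Rf\cdot\pi_f&=R^2f .
\end{aligned}
\end{equation}
Since $\langle q_g,Rg\rangle$ is full, $K$ is a locally monotone functor. Lemma~\ref{l:ins}(1) gives $K(h,k)\cdot Lf=Lg\cdot h$ and $\sigma_f\cdot Lf=L^2f$. So we have a functorial factorisation, together with squares $(1,\sigma_f)\colon Lf\to L^2f$ and $(\pi_f,1)\colon R^2f\to Rf$.

\emph{The axioms.} One counit law is part of~\eqref{eq:struct}. The remaining axioms are listed below. Each is an equation between morphisms into some object $Kx$, so it may be checked after composing with $q_x$ and with $Rx$. By~\eqref{eq:struct}, both sides then take the values shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 \text{equation}&\text{with }q_x&\text{with }Rx\\ \hline
 K(h,K(h,k))\cdot\sigma_f=\sigma_g\cdot K(h,k)&Th\cdot q_f&K(h,k)\\
 K(1,Rf)\cdot\sigma_f=1&q_f&Rf\\
 K(1,\sigma_f)\cdot\sigma_f=\sigma_{Lf}\cdot\sigma_f&q_f&\sigma_f\\
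 K(h,k)\cdot\pi_f=\pi_g\cdot K(K(h,k),k)&Th\cdot q_f^\sharp\cdot q_{Rf}&k\cdot R^2f\\
 \pi_f\cdot LRf=1=\pi_f\cdot K(Lf,1)&q_f&Rf\\
 \pi_f\cdot K(\pi_f,1)=\pi_f\cdot\pi_{Rf}&q_f^\sharp\cdot q_{Rf}^\sharp\cdot q_{R^2f}&R^3f\\
 \sigma_f\cdot\pi_f=\pi_{Lf}\cdot K(\sigma_f,\pi_f)\cdot\sigma_{Rf}&q_f^\sharp\cdot q_{Rf}&\pi_f
\end{array}
\]
Thus $(\sL,\sR)$ is an algebraic weak factorisation system.

\emph{Lax idempotency.} We need $1\leq\sigma_f\cdot RLf$ and $1\leq LRf\cdot\pi_f$. These become equalities after composing with $RLf$ and $R^2f$ respectively. By fullness it remains to show
\[
 q_{Lf}\leq q_f\cdot RLf\qquad\text{and}\qquad q_{Rf}\leq\eta_{Kf}\cdot\pi_f .
\]
For the first, compose the instance $TLf\cdot q_{Lf}\leq\eta_{Kf}\cdot RLf$ of~\eqref{eq:comma} with $q_f^\sharp$. For the second, compose the instance $TLRf\cdot q_{Rf}\leq\eta_{KRf}$ of~\eqref{eq:tight} with $T\pi_f$.

\emph{The coalgebras.} If $(1,s)\colon f\to Lf$ is a coalgebra, then $q_f\cdot s\cdot f=\eta_X$, and $Tf\cdot q_f\cdot s\leq\eta_Y$ by~\eqref{eq:comma}. So $f$ is a $\sT$-embedding with $f^*=q_f\cdot s$.

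Conversely, let $f$ be a $\sT$-embedding. The test morphism of $(1,1)\colon f\to f$ gives a unique $s$ with $q_f\cdot s=f^*$ and $Rf\cdot s=1$, and $s\cdot f=Lf$ by Lemma~\ref{l:ins}(1). The equation $K(1,s)\cdot s=\sigma_f\cdot s$ holds because both sides give $f^*$ with $q_{Lf}$ and $s$ with $RLf$. So $(1,s)$ is a coalgebra structure.

Finally, a square $(h,k)\colon f\to g$ between coalgebras is a coalgebra morphism when $K(h,k)\cdot s_f=s_g\cdot k$. Both sides give $k$ with $Rg$. With $q_g$ they give $Th\cdot f^*$ and $g^*\cdot k$. So the coalgebra morphisms are the $\sT$-exact squares.
\end{proof}

\subsection{The existence theorem}

The following definition adapts that of~\cite{CHK}.

\begin{df}
An $\Ord$-category is \emph{finitely well-complete} if it has finite weighted limits and a class $\mathcal M$ of full morphisms such that:
\begin{itemize}
\item $\mathcal M$ contains all inserters and is closed under composition;
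\item every family of members of $\mathcal M$ with a common codomain, small or not, has an intersection that belongs to $\mathcal M$.
\end{itemize}
\end{df}

\begin{ex}
Every complete and well-powered $\Ord$-category is finitely well-complete, with $\mathcal M$ the class of all full morphisms. This includes posets, $T_0$ spaces, directed-complete posets, skeletal generalised metric spaces and all locally presentable $\Ord$-categories. For locales one can take the sublocale inclusions. An ordinary category that is finitely well-complete in the sense of~\cite{CHK} is an example, with discrete order and the strong monomorphisms.
\end{ex}

\begin{thm}\label{thm:exist}
Let $\C$ be a finitely well-complete $\Ord$-category. For every $\Ord$-monad $\sT$ on $\C$ there is a \kz-reflective \lofs\ $\Psi(\sT)=(\sL,\sR)$ with $\sL\Coalg\cong\sT\Emb$ over $\C^\two$. In particular, every $\Ord$-monad on $\C$ is fibrantly \kz-generating: the forgetful $\Ord$-functor $\sT\Emb\to\C^\two$ has a right adjoint.
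\end{thm}
\begin{proof}
Given $f\colon X\to Y$, let $m=\langle q,r\rangle\colon N\to TX\times Y$ be the intersection of all members of $\mathcal M$ that are admissible for $f$. The identity is one such member. Then $m\in\mathcal M$, and $m$ is admissible by the universal property of the intersection.

Let $i$ be the inserter of $(T\ell\cdot q,\eta_N)$. The morphism $m\cdot i$ is in $\mathcal M$, and it is admissible by Lemma~\ref{l:ins}. Hence $m=m\cdot i\cdot i'$ for some $i'$, so that $i\cdot i'=1$. Precomposing $T\ell\cdot q\cdot i\leq\eta_N\cdot i$ with $i'$ shows that $m$ is tight.

Proposition~\ref{p:tight} now provides the \lofs. It satisfies condition (2) of Theorem~\ref{thm:char}, so it is \kz-reflective.
\end{proof}

The theorem applies equally to any left adjoint $\Ord$-functor $S$ with domain $\C$. Indeed, the $S$-embeddings and $S$-exact squares depend only on the full image of $S$, which is the Kleisli category of the induced monad.

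\begin{rmk}\label{r:tower}
The comma-object $N_0=Tf\downarrow\eta_Y\subseteq TX\times Y$ is admissible, since $Tf\cdot Th\cdot g^*=Tk\cdot Tg\cdot g^*\leq\eta_Y\cdot k$. The monad is \emph{simple} in the sense of~\cite[\S 11]{CL} exactly when $N_0$ is tight for every $f$. In general one obtains a descending chain of admissible subobjects $N_\alpha$, using Lemma~\ref{l:ins} at successor ordinals and intersections at limit ordinals. If $N_{\alpha+1}=N_\alpha$, which must eventually happen when $\C$ is well-powered, then $Kf=N_\alpha$.
\end{rmk}

\section{Lax idempotent cores and the classification}\label{sec:core}

In this section $\C$ is a finitely well-complete $\Ord$-category. We first identify the monad underlying $\Psi(\sT)$. The resulting theorem is a lax version of the existence of idempotent cores~\cite{Fakir,CF,LW}. For finitary 2-monads, a coreflection onto the lax idempotent ones was obtained by Kelly and Lack~\cite{KL}.

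\begin{thm}\label{thm:core}
Let $\sT$ be an $\Ord$-monad on $\C$, and let $\widehat\sT$ be the lax idempotent monad $\sR_1$ of $\Psi(\sT)$. Then $\widehat\sT\Emb=\sT\Emb$. There is a monad morphism $\iota\colon\widehat\sT\to\sT$ with full components, through which every monad morphism from a lax idempotent monad to $\sT$ factors uniquely. In particular, $\iota$ is invertible if $\sT$ is lax idempotent.
\end{thm}
\begin{proof}
The first claim is condition (4) of Theorem~\ref{thm:char}. Put $\iota_X=q_{!_X}\colon\widehat TX\to TX$, which is full by construction. The equation $q_f\cdot Lf=\eta_X$ and the first and third rows of~\eqref{eq:struct} say that $\iota$ is a monad morphism.

Let $\varphi\colon\sS\to\sT$ be a monad morphism, and let $\nu$ be the unit of $\sS$. If $f$ is an $\sS$-embedding, witnessed by $f^*$, then
\begin{equation}\label{eq:push}
 \varphi_X\cdot f^*\cdot f=\eta_X,\qquad
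 Tf\cdot\varphi_X\cdot f^*=\varphi_Y\cdot Sf\cdot f^*\leq\varphi_Y\cdot\nu_Y=\eta_Y .
\end{equation}
So $f$ is a $\sT$-embedding, witnessed by $\varphi_X\cdot f^*$. If $\sS$ is lax idempotent, then $\nu_X$ is an $\sS$-embedding witnessed by $1_{SX}$. Hence $\varphi_X$ is the test morphism of $(1,!)\colon\nu_X\to{!_X}$, and it factors through $\iota_X$. These factorisations are unique and form a monad morphism, because $\iota$ is a monad morphism with monic components. For the last claim take $\varphi=1$.
\end{proof}

\begin{thm}\label{thm:class}
Let $(\sL,\sR)$ be a \lofs\ and $\sT$ an $\Ord$-monad on a finitely well-complete $\Ord$-category $\C$.
\begin{enumerate}
\item Morphisms $(\sL,\sR)\to\Psi(\sT)$ are in bijection with monad morphisms $\sR_1\to\sT$. Thus $\Psi$ is right adjoint to $(\sL,\sR)\mapsto\sR_1$.
\item The \lofs\ $(\sL,\sR)$ is \kz-reflective if and only if its left morphisms satisfy {\normalfont(C1)}, and in that case $(\sL,\sR)\cong\Psi(\sR_1)$.
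\item The functor $\Psi$ restricts to an equivalence between the category of all lax idempotent monads on $\C$ and the category of \lofs s that satisfy {\normalfont(C1)}. The latter is reflective in the category of all \lofs s on $\C$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Both sets have at most one element. A morphism $(\sL,\sR)\to\Psi(\sT)$ restricts to a monad morphism $\sR_1\to\widehat\sT$, which we compose with $\iota$. Conversely, suppose there is a monad morphism $\sR_1\to\sT$. Each left morphism is an $\sR_1$-embedding by Lemma~\ref{l:leftemb}, and hence a $\sT$-embedding by~\eqref{eq:push}. Now apply Proposition~\ref{p:compare}(2).

(2) Necessity is part of Theorem~\ref{thm:char}. If (C1) holds, the same theorem shows that $(\sL,\sR)$ and $\Psi(\sR_1)$ have the same left morphisms. They are isomorphic by Proposition~\ref{p:compare}(2).

(3) The counit of the adjunction in (1) is $\iota$, which is invertible exactly at the lax idempotent monads. By (2), the unit is invertible exactly at the \lofs s that satisfy (C1). Since $\sR_1$ is always lax idempotent, both claims follow.
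\end{proof}

We end the section with an application to Kan injectivity~\cite{Esc,ASV}. An object $A$ is \emph{Kan injective} with respect to $f\colon X\to Y$ if each $h\colon X\to A$ has a left extension along $f$ whose composite with $f$ is $h$. A morphism between such objects is Kan injective if it preserves these extensions. A subcategory is \emph{\kz-monadic} if it is the category of algebras of a lax idempotent monad.

In~\cite{ASV} a \kz-monadic subcategory is generated from a set of morphisms $f$. Here we start from the other side, with the objects that are required to be injective. The class $\mathcal L$ below was studied by Sousa~\cite{Sousa}.

\begin{cor}
Suppose that $\C$ is also complete, and let $\mathcal A$ be a small, not necessarily full, subcategory. Let $\mathcal L$ be the class of morphisms with respect to which all objects and morphisms of $\mathcal A$ are Kan injective. Then $\mathcal L$ is the left class of a \kz-reflective \lofs\ $(\sL,\sR)$, and $\sR_1\Alg$ is the least \kz-monadic subcategory containing $\mathcal A$.
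\end{cor}
\begin{proof}
Give $\mathcal A$ the induced order, and let $J$ be its inclusion. The $\Ord$-functor
\[
 S\colon\C\to[\mathcal A,\Ord]^{\mathrm{op}},\qquad SX=\C(X,J-),
\]
has a right adjoint, given by weighted limits of $J$. The induced monad $\sT$ is the codensity monad of $J$. A morphism $f$ is an $S$-embedding when the maps $\C(f,JA)$ have left adjoint sections that are natural in $A\in\mathcal A$. This means precisely that $f\in\mathcal L$. So $\Psi(\sT)$ is the required \lofs.

By the universal property of the codensity monad~\cite{Dubuc}, monad morphisms $\mathsf U\to\sT$ correspond to liftings of $J$ to $\mathsf U\Alg$. For a lax idempotent $\mathsf U$, such a lifting exists when $\mathcal A\subseteq\mathsf U\Alg$. Thus $\iota$ gives $\mathcal A\subseteq\widehat\sT\Alg$. If $\mathcal A\subseteq\mathsf U\Alg$, Theorem~\ref{thm:core} gives a monad morphism $\mathsf U\to\widehat\sT$, whence $\widehat\sT\Alg\subseteq\mathsf U\Alg$.
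\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{Ordered monoids and commutative quantales}

Let $\C$ be the $\Ord$-category of ordered monoids and monotone homomorphisms, which is complete and well-powered. Write $x\mapsto[x]$ for the reflection $X\to X^{\mathrm{ab}}$ into commutative ordered monoids. Let $TX$ be the set of down-closed subsets of $X^{\mathrm{ab}}$, ordered by inclusion, with product $(V,W)\mapsto{\downarrow}(VW)$. Put $\eta_X(x)={\downarrow}[x]$. Then $TX$ is the free commutative unital quantale on $X$, and we obtain an $\Ord$-monad $\sT$. It is lax idempotent, since
\[
 T\eta_X(W)=\bigvee_{[x]\in W}\eta_{TX}(\eta_X(x))\leq\eta_{TX}(W).
\]
It is not idempotent, since $T1=\{0<1\}$ and $T^21$ has three elements.

\begin{prop}
The monad $\sT$ is neither accessible nor simple. No ordinal bounds the lengths of the chains $(N_\alpha)$ of Remark~\ref{r:tower}.
\end{prop}
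\begin{proof}
Let $\kappa$ be an uncountable regular cardinal and $A$ a discretely ordered abelian group of cardinality $\kappa$. Then $A$ is the $\kappa$-filtered union of its subgroups $B$ of smaller cardinality. The top element of $TA$ is in the image of no $TB$. So $T$ is not accessible.

Now let $G$ be a discretely ordered group with unit $e$, and consider $f\colon1\to G$. For a subgroup $H$, with commutator subgroup $H'$, put
\[
 M(H)=(\{0\}\times G)\cup(\{1\}\times H)\subseteq T1\times G .
\]
Since $G^{\mathrm{ab}}$ is the discrete group $G/G'$, we have $N_0=M(G')$.

Consider the inserter of Lemma~\ref{l:ins} for $N=M(H)$. It contains every $(0,g)$. It contains $(1,h)$ exactly when $[(1,e)]\leq[(1,h)]$ in $M(H)^{\mathrm{ab}}$, and this certainly holds if $h\in H'$. For the converse, adjoin an absorbing least element $0$ to the discrete group $H/H'$. The assignments $(0,g)\mapsto0$ and $(1,h)\mapsto hH'$ define a monotone homomorphism from $M(H)$ to this commutative ordered monoid. So the inequality forces $h\in H'$, and the inserter is $M(H')$.

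It follows that $N_\alpha=M(G^{(1+\alpha)})$, where $G^{(\alpha)}$ is the transfinite derived series. For $G=S_3$ we get $N_1\neq N_0$, so $\sT$ is not simple. By a theorem of Mal'cev~\cite{Malcev}, there are groups whose derived series have arbitrarily large ordinal length. This proves the last claim.
\end{proof}

Neither existence theorem of~\cite{CL} applies to $\sT$, but Theorem~\ref{thm:exist} does. The \lofs\ $\Psi(\sT)$ factors $1\to G$ through $M(P)$, where $P$ is the largest perfect subgroup of $G$.

\subsection{The need for large intersections}

Our last example shows that small limits and colimits cannot replace the hypothesis of Theorem~\ref{thm:exist}.

\begin{prop}
There is a locally small, complete and cocomplete $\Ord$-category with a lax idempotent monad $\sT$ whose embeddings are not the left class of any weak factorisation system.
\end{prop}
\begin{proof}
Let $J$ be the large chain formed by the small ordinals followed by a reversed copy of them:
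\[
 0<1<\dots<\alpha<\dots\qquad\dots<\bar\alpha<\dots<\bar1<\bar0 .
\]
Let $\C$ be the category of those functors $A\colon J\to\mathbf{Ab}$ that invert all arrows of some interval $[\alpha,\bar\alpha]$. Give its hom-sets the discrete order. Any small family of objects admits a common $\alpha$. It follows that $\C$ is locally small and is closed under small pointwise limits and colimits.

The functors that vanish at every $\bar\beta$ and send all non-identity arrows to zero form a reflective subcategory. The reflection is
\[
 TA(\beta)=A(\beta)\Big/\sum_{\gamma<\beta}\operatorname{im}\bigl(A(\gamma)\to A(\beta)\bigr),\qquad TA(\bar\beta)=0 .
\]
It lies in $\C$ because $TA(\beta)=0$ for all large $\beta$. The resulting monad $\sT$ is idempotent, hence lax idempotent. The morphism $0\to A$ is a $\sT$-embedding when $TA=0$. By transfinite induction, this means that $A(\beta)=0$ for all ordinals $\beta$.

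Suppose that the $\sT$-embeddings are the left class of a weak factorisation system. Let $Z$ be the constant functor at $\mathbb Z$, and factor $0\to Z$ as $0\to N\to Z$. Then $N(\beta)=0$ for all $\beta$. As $N\in\C$, we get $N(\bar\alpha)=0$ for some $\alpha$.

Let $B\subseteq Z$ be the subfunctor equal to $\mathbb Z$ at each $j\geq\bar\alpha$ and to $0$ elsewhere. Then $B\in\C$, and $0\to B$ is a $\sT$-embedding. By the lifting property, the inclusion $B\to Z$ factors through $N$. Evaluating at $\bar\alpha$, the identity of $\mathbb Z$ factors through $0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~Ad\'amek and L.~Sousa. KZ-monadic categories and their logic. \emph{Theory Appl. Categ.} 32 (2017), 338--379.

\bibitem{ASV} J.~Ad\'amek, L.~Sousa and J.~Velebil. Kan injectivity in order-enriched categories. \emph{Math. Structures Comput. Sci.} 25 (2015), 6--45.

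\bibitem{BG} J.~Bourke and R.~Garner. Algebraic weak factorisation systems I: Accessible AWFS. \emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{CF} C.~Casacuberta and A.~Frei. Localizations as idempotent approximations to completions. \emph{J. Pure Appl. Algebra} 142 (1999), 25--33.

\bibitem{CHK} C.~Cassidy, M.~H\'ebert and G.~M. Kelly. Reflective subcategories, localizations and factorization systems. \emph{J. Austral. Math. Soc. Ser. A} 38 (1985), 287--329.

\bibitem{CL16} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisation systems. \emph{Adv. Math.} 302 (2016), 458--528.

\bibitem{CL17} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisations in monad-quantale-enriched categories. \emph{Log. Methods Comput. Sci.} 13(3:32) (2017), 1--16.

\bibitem{CL} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisations in ordered structures. \emph{Theory Appl. Categ.} 35 (2020), 1379--1423. References are to the version arXiv:1702.02602.

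\bibitem{Dubuc} E.~J. Dubuc. \emph{Kan extensions in enriched category theory}. Lecture Notes in Math. 145, Springer, 1970.

\bibitem{Esc} M.~H. Escard\'o. Properly injective spaces and function spaces. \emph{Topology Appl.} 89 (1998), 75--120.

\bibitem{Fakir} S.~Fakir. Monade idempotente associ\'ee \`a une monade. \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 99--101.

\bibitem{GT} M.~Grandis and W.~Tholen. Natural weak factorization systems. \emph{Arch. Math. (Brno)} 42 (2006), 397--408.

\bibitem{KL} G.~M. Kelly and S.~Lack. On property-like structures. \emph{Theory Appl. Categ.} 3 (1997), 213--250.

\bibitem{LF} I.~L\'opez Franco. Cofibrantly generated lax orthogonal factorisation systems. \emph{Appl. Categ. Structures} 27 (2019), 463--492.

\bibitem{LW} R.~B.~B. Lucyshyn-Wright. Completion, closure, and density relative to a monad, with examples in functional analysis and sheaf theory. arXiv:1406.2361.

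\bibitem{Malcev} A.~I. Mal'cev. Generalized nilpotent algebras and their associated groups. \emph{Mat. Sbornik N.S.} 25(67) (1949), 347--366.

\bibitem{Sousa} L.~Sousa. A calculus of lax fractions. \emph{J. Pure Appl. Algebra} 221 (2017), 422--448.

\end{thebibliography}
\end{document}
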